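# A sharp volume inequality for orbifold cotangent tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a log smooth, log canonical Kähler pair of dimension $n$ with $K=K_X+\Delta$ pseudo-effective. If a line bundle $L$ injects into a Schur power $S_\lambda\Omega^1(X,\Delta)$, we prove that $\operatorname{vol}(tK-L)\ge\prod_i(t-\lambda_i)\operatorname{vol}(K)$ for all $t\ge\lambda_1$. This turns the semipositivity theorems of Miyaoka and Campana–Păun into sharp lower bounds. In particular, the determinant of a quotient of $\Omega^1(X,\Delta)$ of corank $p$ has numerical dimension at least $\nu(K)-p$. The product of the Harder–Narasimhan slopes, for any polarization, is bounded below in terms of $\operatorname{vol}(K)$.

## 1. Introduction

A *smooth pair* $(X,\Delta)$ consists of a compact connected Kähler manifold $X$ of dimension $n$ and a divisor $\Delta=\sum\delta_iD_i$ with simple normal crossing support and $\delta_i\in(0,1]\cap\mathbb Q$.

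The orbifold cotangent sheaf $\mathcal E=\pi^*\Omega^1(X,\Delta)$ lives on an adapted cover $\pi:Y\to X$. For a sheaf $\mathcal F$ on $Y$, write $\bar c_1(\mathcal F)=\pi_*c_1(\mathcal F)/\deg\pi$. If $\Delta$ is reduced, one may take $Y=X$ and $\mathcal E=\Omega^1_X(\log\Delta)$. Section 2 recalls the definitions.

### Known results

Suppose that $K_X+\Delta$ is pseudo-effective.

* Campana and Păun [CP15, Theorem 2.1], extending Miyaoka's theorem, proved that quotients of $\mathcal E$ have non-negative degree on general complete intersection curves. They allow any projective log canonical pair.
* For projective smooth pairs, they later proved that $\bar c_1(\mathcal Q)$ is pseudo-effective for every quotient $\mathcal Q$ of every tensor power of $\mathcal E$ [CP19, Theorem 1.3].
* Building on Ou [Ou], Cao and Păun [CaP] proved this for compact Kähler manifolds with $\Delta=0$. There are related results in Fujiki's class [IJZ] and on Deligne–Mumford stacks [CZ].
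* When $K_X+\Delta$ is nef and big, the cotangent sheaf is semistable for that one polarization (Enoki [En], Guenancia [Gu], Guenancia–Taji [GT]).

For an arbitrary polarization, these theorems give the sign of the degree of a quotient. We give optimal lower bounds.

### New results

**Theorem A.** *Let $(X,\Delta)$ be a smooth pair, and let $M\in H^{1,1}(X,\mathbb R)$ be a nef class (possibly zero) such that $K=K_X+\Delta+M$ is pseudo-effective. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition, and let $L$ be a line bundle with a nonzero map $L\to S_\lambda\Omega^1(X,\Delta)$. Then for every real $t\ge\lambda_1$, the class $tK-L$ is pseudo-effective and*
$$\operatorname{vol}(tK-L)\ \ge\ \prod_{i=1}^n(t-\lambda_i)\cdot\operatorname{vol}(K).$$

For a pseudo-effective class $D$ and a Kähler class $H$, put
$$\nu(D)=\max\{k\in\mathbb Z:\ \limsup_{j\to\infty}j^{-k}\operatorname{vol}(jD+H)>0\}.$$
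This does not depend on $H$, and it is the usual numerical dimension when $D$ is nef. For $\mathbb Q$-divisors on projective manifolds it equals Nakayama's $\kappa_\sigma$ (Proposition 8.1).

In the next two theorems, $(X,\Delta)$ is a smooth pair with an adapted cover, and $K=K_X+\Delta$ is pseudo-effective.

**Theorem B.** *Let $\mathcal Q$ be a torsion-free quotient of rank $q\geq 1$ of $\mathcal E^{\otimes m}$, where $m\ge1$. Put $N=\bar c_1(\mathcal Q)$ and $r=\lceil q^{1/m}\rceil$. Then $N$ is pseudo-effective, and*
$$\operatorname{vol}(N+sK)\ge(1+s)^r s^{\,n-r}\operatorname{vol}(K)\quad(s\ge0),\qquad\quad \nu(N)\ge\nu(K)-(n-r).$$

For example, let $X$ be a projective manifold with $K_X$ pseudo-effective. Every foliation or distribution $\mathcal F\subset T_X$ then satisfies
$$\kappa_\sigma(K_X)\le\kappa_\sigma(K_{\mathcal F})+\operatorname{codim}\mathcal F .$$
If $X$ is of general type, this reads $\kappa_\sigma(K_{\mathcal F})\ge\operatorname{rk}\mathcal F$, whereas [CP19] gives $\kappa_\sigma(K_{\mathcal F})\ge0$. On surfaces of general type the bound follows from McQuillan's classification [McQ].

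Call $\alpha\in H^{n-1,n-1}(X,\mathbb R)$ *movable* if it is non-negative on pseudo-effective classes. Following Xiao [Xi], up to an exponent, set
$$v(\alpha)=\inf_{B\text{ big}}\frac{(B\cdot\alpha)^n}{\operatorname{vol}(B)}.$$
This is positive in the interior of the movable cone. For nef classes $H_i$, Fujita approximation and the Khovanskii–Teissier inequality give
$$v(H_1\cdots H_{n-1})\ge (H_1^n)\cdots(H_{n-1}^n).\tag{1}$$
The slope of a sheaf $\mathcal F$ on $Y$ is $\bar c_1(\mathcal F)\cdot\alpha/\operatorname{rk}\mathcal F$.

**Theorem C.** *Let $\alpha$ be movable. Take a filtration of $\mathcal E$ by saturated subsheaves whose graded pieces have non-increasing slopes, for example the Harder–Narasimhan filtration. List these slopes as $\mu_1\ge\dots\ge\mu_n$, repeated according to rank. Then $\mu_n\ge0$ and*
$$n^n\,\mu_1\cdots\mu_n\ \ge\ \operatorname{vol}(K)\,v(\alpha).$$

In the singular setting of [CP15] we obtain the following.

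**Corollary D.** *Let $(X,\Delta)$ be a projective log canonical pair with $\Delta$ rational and $K=K_X+\Delta$ pseudo-effective. Let $\pi$ be an adapted cover and $H_1,\dots,H_{n-1}$ nef $\mathbb Q$-Cartier divisors. Define the $\mu_i$ as above, using $H_1\cdots H_{n-1}$. Then $\mu_n\ge0$ and*
$$n^n\,\mu_1\cdots\mu_n\ \ge\ \operatorname{vol}(K)\,(H_1^n)\cdots(H_{n-1}^n).$$

The assertion $\mu_n\ge0$ is the main theorem of [CP15]. If $K$ is nef and big and all $H_i=K$, then $\sum\mu_i=K^n$, and the product inequality forces all $\mu_i$ to be equal. So the corollary contains both generic semipositivity and semistability.

The pseudo-effectivity statements were known in the cases listed above. To my knowledge, the volume inequalities, the bound on the numerical dimension and the product inequality are new, even for projective $X$ with $\Delta=0$. All of them are sharp (Section 7).

**Dependence on recent work.** We use the differentiability of the volume function. For projective $X$ this is published [BFJ, WN]. For non-projective $X$ we rely on Tosatti's preprint [To]. No other recent preprint is used in the proofs.

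### Method

The use of Yau's theorem and a Bochner formula to prove semipositivity goes back to Enoki [En]. For pairs, see [CP15, §2.1], [GP] and [GT].

The new step is to give the polarizing metric, up to a constant, the same volume form as an approximate Kähler–Einstein metric of $K$. This controls the *product* of its Ricci eigenvalues, and yields a degree inequality (Section 3). We then apply that inequality with $tK-L$ itself as the polarization.

To do so we need Fujita approximations that meet the relative canonical divisor negligibly. Their existence was conjectured by Chi Li and proved by Trusiani [Tr1, Tr2]. Section 4 gives a proof of the form we need.

## 2. Preliminaries

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and identify divisors and line bundles with their classes. The sources of all modifications are compact Kähler manifolds.

### 2.1. Volumes

Let $\gamma\in H^{1,1}(X,\mathbb R)$ and let $\mathfrak a$ be a nonzero coherent ideal. Say that $(\gamma,\mathfrak a)$ is *positive* if $\gamma$ contains a closed positive current whose local potentials are $\log\sum|g_i|^2+O(1)$, where the $g_i$ are local generators of $\mathfrak a$.

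Suppose this holds, and let $f:X'\to X$ be a modification with $\mathfrak a\mathcal O_{X'}=\mathcal O(-D)$. Then $f^*\gamma-D$ contains a positive current with bounded potentials, so it is nef [De92]. When $\gamma=mB$ for a positive integer $m$, we call $P=f^*B-D/m$ an *approximation* of $B$.

We use three facts.

**(V1)** [Bo] The volume is continuous and homogeneous of degree $n$. It does not decrease when a pseudo-effective class is added. It is positive exactly on big classes, and $\operatorname{vol}(B)=B^n$ for nef $B$.

**(V2)** [Bo], [BDPP, §3] A big class $B$ has a movable self-intersection $\langle B^{n-1}\rangle$, which depends continuously on $B$. Every approximation $P$ of $B$ satisfies $P^n\le\operatorname{vol}(B)$ and $f^*H\cdot P^{n-1}\le H\cdot\langle B^{n-1}\rangle$ for all Kähler classes $H$. Along some sequence of approximations, $P^n\to\operatorname{vol}(B)$ and $f_*(P^{n-1})\to\langle B^{n-1}\rangle$.

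**(V3)** ([WN] and its appendix for projective $X$; [To, Corollary 1.2] in general.) For $B$ big and any class $\gamma$,
$$\tfrac{d}{ds}\big|_{s=0}\operatorname{vol}(B+s\gamma)=n\,\gamma\cdot\langle B^{n-1}\rangle .$$
In particular, $B\cdot\langle B^{n-1}\rangle=\operatorname{vol}(B)$.

### 2.2. Orbifold tensors

Put $X^\circ=X\setminus\operatorname{Supp}\Delta$. In a chart where $\Delta=\sum\delta_i\{z_i=0\}$, allowing $\delta_i=0$, let
$$g_\Delta=\sum|z_i|^{-2\delta_i}|dz_i|^2 .$$
Its local quasi-isometry class does not depend on the chart.

The holomorphic covariant $m$-tensors on $X^\circ$ whose $g_\Delta$-norm is bounded locally on $X$ form a vector bundle on $X$. It has the local basis $\prod_i z_i^{-\lfloor m_i(I)\delta_i\rfloor}dz_I$, where $m_i(I)$ counts the occurrences of $i$ in the multi-index $I$. Let $S_\lambda\Omega^1(X,\Delta)$ be the direct summand cut out by a Young symmetrizer of type $\lambda$, with $|\lambda|=m$.

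**Lemma 2.1.** *Let $f:X'\to X$ be a log resolution of a smooth pair $(X,\Delta)$. Let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. A nonzero map $L\to S_\lambda\Omega^1(X,\Delta)$ induces a nonzero map $f^*L\to S_\lambda\Omega^1(X',\Delta')$. Moreover,*
$$K_{X'}+\Delta'=f^*(K_X+\Delta)+F,\qquad 0\le F\le2K_{X'/X}.$$

*Proof.* For $\delta_i>0$, write locally $f^*z_i=(\text{unit})\prod w_j^{a_j}$. If $a_j>0$, then $\delta'_j\ge\delta_i$. Hence
$$|f^*z_i|^{-\delta_i}\,|f^*dz_i|_{g_{\Delta'}}\le C|f^*z_i|^{1-\delta_i}\Big(1+\sum_{a_j>0}|w_j|^{\delta'_j-1}\Big)$$
is bounded. So bounded tensors pull back to bounded tensors.

The divisor $F$ is exceptional. Its coefficient along an exceptional prime divisor $E$ is the log discrepancy of $E$ for $(X,\Delta)$. This lies between $0$ and $1+\operatorname{ord}_EK_{X'/X}\le2\operatorname{ord}_EK_{X'/X}$. ∎

We also use the following existence theorem. Here $s_i$ is the canonical section of $\mathcal O(D_i)$, measured with a smooth metric.

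**(MA)** Suppose all $\delta_i<1$. Let $\omega_0$ be a Kähler form and $dV$ a smooth volume form such that $\mu=\prod|s_i|^{-2\delta_i}dV$ has mass $\int\omega_0^n$. By Kołodziej [Ko], the equation $(\omega_0+dd^c\varphi)^n=\mu$ has a bounded $\omega_0$-psh solution with $\sup\varphi=0$. For $p>1$, the norm $\|\varphi\|_\infty$ is bounded in terms of $\omega_0$, $p$ and the $L^p$ norm of the density of $\mu$. By Guenancia–Păun [GP, Theorem A], $\omega_0+dd^c\varphi$ is a Kähler metric on $X^\circ$, quasi-isometric to $g_\Delta$.

### 2.3. Adapted covers

A finite surjective map $\pi:Y\to X$ of degree $d$, with $Y$ normal and irreducible, is *adapted* if $\pi^*\Delta$ is integral. The covers used in [CP15] and [CP19] are adapted. Over a chart as above,
$$\mathcal E=\pi^*\Omega^1(X,\Delta)=\bigoplus_i\mathcal O_Y\big(\delta_i\pi^*\{z_i=0\}\big)\cdot\pi^*dz_i .$$
Tensor operations on $Y$ are taken reflexively.

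A reflexive sheaf $\mathcal L$ of rank one on $Y$ has a norm $\operatorname{Nm}\mathcal L=\det\pi_*\mathcal L\otimes(\det\pi_*\mathcal O_Y)^{-1}$, which is a line bundle on $X$. We define $\bar c_1(\mathcal F)=\frac1d c_1(\operatorname{Nm}\det\mathcal F)$. This is additive in exact sequences, and $\bar c_1(\mathcal E)=K_X+\Delta$.

Recall the Cartan product $S_\lambda V\otimes S_{\lambda'}V\to S_{\lambda+\lambda'}V$. It is the multiplication of sections of line bundles on the flag variety. So it is equivariant, commutative and associative, and a product of nonzero vectors is nonzero.

**Lemma 2.2.** *A nonzero map $\phi:\mathcal L\to S_\lambda\mathcal E$ induces a nonzero map $\operatorname{Nm}\mathcal L\to S_{d\lambda}\Omega^1(X,\Delta)$.*

*Proof.* The target is locally free, so we may ignore an analytic subset of $X$ of codimension two. For small open $U\subset X$, we may then choose a generator $\ell$ of $\mathcal L$ over $\pi^{-1}(U)$.

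For $x\in U\cap X^\circ$ outside the branch locus, take the Cartan product of the $d$ vectors $\phi(\ell)(y)\in S_\lambda\Omega^1_{X,x}$, where $y\in\pi^{-1}(x)$. This gives a nonzero holomorphic tensor whose $g_\Delta$-norm is bounded locally on $U$. It therefore extends to a section of $S_{d\lambda}\Omega^1(X,\Delta)$ on $U$.

Replacing $\ell$ by $u\ell$ multiplies this section by the norm of $u$. So the local sections glue to the required map. ∎

## 3. The degree inequality

For $t\ge\lambda_1$, put $a_t=\prod_i(t-\lambda_i)^{1/n}$.

**Proposition 3.1.** *Let $(X,\Delta)$ be a smooth pair and $\sigma:L\to S_\lambda\Omega^1(X,\Delta)$ a nonzero map. Suppose that*
$$K:=K_X+\Delta+M=A+E,$$
*where $M$ and $A$ are nef and $E$ is an effective $\mathbb R$-divisor. Then for $t\ge\lambda_1$ and every nef class $P$,*
$$(tK-L)\cdot P^{n-1}\ \ge\ a_t\,(A^n)^{1/n}(P^n)^{(n-1)/n}.$$

*Proof.* By adding a small Kähler class to each of $M$, $A$ and $P$, we may assume that all three are Kähler. Fix $\tau\in(0,1)$ so small that $A_\tau=A-\tau\Delta$ is Kähler. Choose Kähler forms $\eta\in M$, $\chi_0\in A_\tau$ and $\omega_0\in P$.

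Write $E=\sum e_jE_j$, and let $h_j$ be the canonical section of $\mathcal O(E_j)$. Choose smooth metrics on $L$, $\mathcal O(D_i)$ and $\mathcal O(E_j)$ with $|s_i|,|h_j|\le1$. They give curvature forms $\theta_L,\theta_\Delta,\theta_E$ representing $L,\Delta,E$. By the $dd^c$-lemma there is a smooth volume form $dV$ with
$$-\operatorname{Ric}(dV)+(1-\tau)\theta_\Delta+\eta=\chi_0+\theta_E .\tag{2}$$

**Step 1: two metrics with almost proportional volume forms.** For $0\le\varepsilon<1$, set
$$F_\varepsilon=\prod_j(|h_j|^2+\varepsilon^2)^{e_j},\qquad G_\varepsilon=\prod_i(|s_i|^2+\varepsilon^2)^{-(1-\tau)\delta_i}.$$
Then $G_\varepsilon$ increases to $G_0$ as $\varepsilon\to0$, and $G_0\in L^p$ for some $p>1$. For $\varepsilon>0$, the Aubin–Yau theorem [Y] gives a Kähler form $\chi_\varepsilon=\chi_0+dd^c\psi_\varepsilon$ with
$$\chi_\varepsilon^n=e^{\psi_\varepsilon}F_\varepsilon G_\varepsilon\,dV .$$

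The functions $\psi_\varepsilon$ are uniformly bounded above. Indeed, $F_\varepsilon G_\varepsilon\ge C^{-1}F_0$, so $\int e^{\psi_\varepsilon}F_0\,dV$ is bounded. By Jensen's inequality, $\int\psi_\varepsilon F_0\,dV$ is bounded above. Finally, $\int(\sup\psi_\varepsilon-\psi_\varepsilon)F_0\,dV$ is bounded, by the $L^1$-compactness of normalized $\chi_0$-psh functions.

Apply (MA) to the pair $(X,(1-\tau)\Delta)$. We obtain $\omega_\varepsilon=\omega_0+dd^c\varphi_\varepsilon$ with
$$\omega_\varepsilon^n=b_\varepsilon\,e^{\psi_\varepsilon}F_\varepsilon G_0\,dV\ \ge\ b_\varepsilon\,\chi_\varepsilon^n,\tag{3}$$
where $b_\varepsilon$ is the normalizing constant. Since
$$0\le\int e^{\psi_\varepsilon}F_\varepsilon(G_0-G_\varepsilon)\,dV\le C\int(G_0-G_\varepsilon)\,dV\to0,$$
we have $b_\varepsilon\to P^n/A_\tau^n$. The densities in (3) are at most $CG_0$, so the $\varphi_\varepsilon$ are uniformly bounded.

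By (2) and (3), on $X^\circ$ we have
$$-\operatorname{Ric}(\omega_\varepsilon)+\eta=\Theta_\varepsilon:=\chi_\varepsilon+\theta_E+dd^c\log F_\varepsilon .\tag{4}$$
The form $\Theta_\varepsilon$ is smooth on $X$ and represents $K-\tau\Delta$. The elementary inequality
$$\theta_{E_j}+dd^c\log(|h_j|^2+\varepsilon^2)\ge\frac{\varepsilon^2}{|h_j|^2+\varepsilon^2}\,\theta_{E_j}$$
gives a constant $C_1$, independent of $\varepsilon$, such that
$$\Theta_\varepsilon\ge\chi_\varepsilon-C_1k_\varepsilon\,\omega_0,\qquad k_\varepsilon=\sum_j\frac{\varepsilon^2}{|h_j|^2+\varepsilon^2}.\tag{5}$$

The error term is negligible:
$$\int_X k_\varepsilon\,\omega_0\wedge\omega_\varepsilon^{n-1}\to0.\tag{6}$$
Indeed, by distinguishing $|h_j|^2\ge\varepsilon$ from $|h_j|^2<\varepsilon$, we see that the $j$-th term of $k_\varepsilon$ is at most $\varepsilon+\big|\log|h_j|^2\big|/|\log\varepsilon|$. Since the $\varphi_\varepsilon$ are uniformly bounded, the Chern–Levine–Nirenberg inequality [De, Ch. III, §3] bounds $\int\big|\log|h_j|^2\big|\,\omega_0\wedge\omega_\varepsilon^{n-1}$ uniformly in $\varepsilon$.

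**Step 2: a pointwise inequality.** Fix $\varepsilon$. Write $\omega=\omega_\varepsilon$ and $\operatorname{tr}\gamma=n\,\gamma\wedge\omega^{n-1}/\omega^n$. We work at a point $x\in X^\circ$ where $\sigma\ne0$.

Using $\omega$, a real $(1,1)$-form $\gamma$ defines a Hermitian endomorphism of $\Omega^1_{X,x}$, with eigenvalues $\gamma_1\ge\dots\ge\gamma_n$. Let $R(\gamma)$ be the induced derivation of $S_\lambda\Omega^1_{X,x}$. Its eigenvalues are the numbers $\sum w_i\gamma_i$, where $w$ runs over the weights of $S_\lambda$. These weights lie in the convex hull of the permutations of $\lambda$.

Consider the linear forms
$$Q(\gamma)=\frac{\langle R(\gamma)\sigma,\sigma\rangle}{|\sigma|^2},\qquad \Phi(\gamma)=t\operatorname{tr}\gamma-Q(\gamma).$$
If $\gamma\ge0$, then $0\le Q(\gamma)\le\sum\lambda_i\gamma_i$. The arithmetic–geometric mean inequality therefore gives
$$t\operatorname{tr}\gamma\ \ge\ \Phi(\gamma)\ \ge\ \sum_i(t-\lambda_i)\gamma_i\ \ge\ n\,a_t\,(\gamma^n/\omega^n)^{1/n}\qquad(\gamma\ge0).\tag{7}$$
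In particular, $\Phi$ is monotone.

A holomorphic section of a Hermitian bundle with normalized curvature $\Theta$ satisfies $dd^c\log|\sigma|^2\ge-\langle\Theta\sigma,\sigma\rangle/|\sigma|^2$. As $\omega$ is Kähler, the $\omega$-trace of the curvature of $S_\lambda\Omega^1_X\otimes L^{-1}$ is $R(-\operatorname{Ric}\omega)-\operatorname{tr}\theta_L$. Using (4) and $Q(\eta)\ge0$, and then (5) and (7), we get
$$\begin{aligned}\operatorname{tr}dd^c\log|\sigma|^2&\ge\operatorname{tr}\theta_L-Q(\Theta_\varepsilon)=\operatorname{tr}(\theta_L-t\Theta_\varepsilon)+\Phi(\Theta_\varepsilon)\\&\ge\operatorname{tr}(\theta_L-t\Theta_\varepsilon)+n\,a_t(\chi_\varepsilon^n/\omega^n)^{1/n}-tC_1k_\varepsilon\operatorname{tr}\omega_0 .\end{aligned}\tag{8}$$

**Step 3: integration.** Let $m=|\lambda|$. The tensor $\sigma$ is bounded for $g_\Delta$, and $\omega$ is quasi-isometric to $g_{(1-\tau)\Delta}$. Hence $|\sigma|_\omega^2\le C_\varepsilon\prod|s_i|^{-2m\tau\delta_i}$. Consequently
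$$u=\log|\sigma|_\omega^2+(m+1)\tau\sum_i\delta_i\log|s_i|^2$$
has compact superlevel sets in $U=X^\circ\setminus\{\sigma=0\}$.

On $U$ we have $\operatorname{tr}dd^cu\ge g$, where $g$ is the last line of (8) minus $(m+1)\tau\operatorname{tr}\theta_\Delta$. The function $g$ is integrable against $\omega^n$, because $|g|\le C_\varepsilon\operatorname{tr}\omega_0$.

Choose a smooth convex function $\xi$ with $\xi=0$ on $(-\infty,-1]$ and $\xi'=1$ on $[0,\infty)$. For any constant $T$, the function $\xi(u+T)$ has compact support in $U$. Thus
$$0=\int_U\operatorname{tr}\big(dd^c\xi(u+T)\big)\,\omega^n\ge\int_U\xi'(u+T)\,g\,\omega^n .$$
Letting $T\to\infty$ gives $\int_Ug\,\omega^n\le0$.

Since $\omega$ has bounded potentials, its powers put no mass on proper analytic subsets. So $\int_U\gamma\wedge\omega^{n-1}=[\gamma]\cdot P^{n-1}$ for every smooth closed $(1,1)$-form $\gamma$ on $X$. Also, (3) gives $(\chi_\varepsilon^n/\omega^n)^{1/n}\omega^n\ge b_\varepsilon^{(n-1)/n}\chi_\varepsilon^n$. Therefore
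$$\big(tK-L+(m+1-t)\tau\Delta\big)\cdot P^{n-1}\ \ge\ a_t\,b_\varepsilon^{(n-1)/n}A_\tau^n-tC_1\int_Xk_\varepsilon\,\omega_0\wedge\omega_\varepsilon^{n-1}.$$
Let $\varepsilon\to0$, using (6), and then let $\tau\to0$. ∎

## 4. Approximations with small discrepancy

**Proposition 4.1** (cf. Trusiani [Tr1, Tr2]). *Let $B$ be a big class on a compact Kähler manifold $X$. There are modifications $f_k:X_k\to X$ and nef classes $P_k$ on $X_k$ such that*
$$P_k^n\to\operatorname{vol}(B),\qquad f_k^*B\cdot P_k^{n-1}\to\operatorname{vol}(B),\qquad K_{X_k/X}\cdot P_k^{n-1}\to0 .$$

We need two lemmas. The first uses Demailly's Bergman kernel construction [De92]. For the relation between derivatives and multiplier ideals, compare [ELSV].

**Lemma 4.2.** *There is a Kähler class $H$ on $X$ with the following property. If $(\gamma,\mathfrak a)$ is positive, then $(\gamma+H,\mathfrak a')$ is positive for some ideal $\mathfrak a'\supset\mathfrak a$ that contains the first partial derivatives of all local sections of $\mathfrak a$.*

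*Proof.* Fix a Kähler form $\omega$. We first find a constant $C$, depending only on $(X,\omega)$, with this property: if $\theta$ is smooth and closed and $\theta+dd^c\varphi\ge0$, then $([\theta]+C[\omega],\mathcal J(\varphi))$ is positive. Here $\mathcal J(\varphi)$ is the ideal of germs $g$ with $|g|^2e^{-\varphi}$ locally integrable.

Fix finitely many coordinate balls $U''_a\Subset U'_a\Subset U_a$, each relatively compact in a chart, such that the $U_a''$ cover $X$. Write $\theta=dd^cq_a$ on $U_a$, and put
$$w_a(x)=\log\sup\Big\{|g(x)|^2:\ g\in\mathcal O(U_a),\ \int_{U_a}|g|^2e^{-\varphi-q_a}\omega^n\le1\Big\}-q_a(x).$$
Then $\theta+dd^cw_a\ge0$. Locally, $w_a=\log\sum|g_i|^2+O(1)$ for generators $g_i$ of $\mathcal J(\varphi)$ [De92, §3].

We claim that $w_a\le w_b+C_0$ on $U'_a\cap U'_b$, with $C_0$ independent of $\theta$ and $\varphi$. A point $x\in U'_a\cap U'_b$ is the centre of a ball $V\subset U_a\cap U_b$ of fixed radius in the coordinates of $U_b$. On $V$, write $q_b-q_a=2\operatorname{Re}h$ with $h$ holomorphic. For $g$ as in the definition of $w_a$, the function $ge^h$ has $L^2$ norm at most one on $V$ for the weight $\varphi+q_b$.

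Take a fixed cutoff function $\rho$, supported in $V$ and equal to one near $x$. Solve $\bar\partial v=ge^h\bar\partial\rho$ on $U_b$ by Hörmander's theorem, with the psh weight $\varphi+q_b+n\log|z-x|^2$. Then $v(x)=0$. So $\rho ge^h-v$ is holomorphic and equals $ge^h$ at $x$. Its norm for the weight $\varphi+q_b$ is uniformly bounded, since Hörmander's constant on a ball does not depend on the weight. This proves the claim.

Choose smooth functions $0\le\rho_a\le1$, compactly supported in $U'_a$ and equal to one on $U''_a$. Set
$$w(x)=\max_{a:\ x\in U'_a}\big(w_a(x)+(C_0+1)\rho_a(x)\big).$$
By the claim, the $a$-th term can be omitted near $\partial U'_a$. Hence $\theta+dd^cw\ge-C\omega$ with $C$ uniform, and $w$ has the required singularities.

Now let $(\gamma,\mathfrak a)$ be positive, with potential $\varphi$. Choose $\epsilon\in(0,1)$ such that $\epsilon\gamma+[\omega]$ is Kähler, and put $\mathfrak a'=\mathcal J((1-\epsilon)\varphi)$. This ideal contains $\mathfrak a$. Applying the above to the class $(1-\epsilon)\gamma$ shows that $(\gamma+(C+1)[\omega],\mathfrak a')$ is positive.

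Let $g$ be a nonzero local section of $\mathfrak a$. Then $e^{-(1-\epsilon)\varphi}\le C'|g|^{2\epsilon-2}$ locally. The function $|dg|^2|g|^{2\epsilon-2}$ is locally integrable, because on $\{g\ne0\}$ it is a constant multiple of the Laplacian of the psh function $|g|^{2\epsilon}$. So the partial derivatives of $g$ lie in $\mathfrak a'$. Take $H=(C+1)[\omega]$. ∎

**Lemma 4.3.** *Let $\gamma,\mathfrak a,\mathfrak a'$ be as in Lemma 4.2. Let $f:X'\to X$ be a modification with $\mathfrak a\mathcal O_{X'}=\mathcal O(-D)$ and $\mathfrak a'\mathcal O_{X'}=\mathcal O(-D')$. Put $P=f^*\gamma-D$. Then*
$$K_{X'/X}\cdot P^{n-1}\le n\,(D-D')\cdot P^{n-1}.$$

*Proof.* The class $P$ is nef and $D-D'$ is effective. It therefore suffices to compare coefficients along each $f$-exceptional prime divisor $E$ with $E\cdot P^{n-1}>0$. Put $e=\operatorname{ord}_E(D-D')\ge0$.

The class $P$ is pulled back from the blow-up $\operatorname{Bl}_{\mathfrak a}X$, so $E$ is not contracted by $X'\to\operatorname{Bl}_{\mathfrak a}X$. Since $E$ is contracted by $f$, this forces $\operatorname{ord}_ED>0$.

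Take a general point $y\in E$. Near $f(y)$, choose coordinates $z_i$ and generators $g_0,\dots,g_l$ of $\mathfrak a$ such that $g_0$ generates $\mathfrak a\mathcal O_{X',y}$. Near $y$, the map to the blow-up is given by the functions $z_i$ and $g_k/g_0$. So some $n-1$ of these functions, say $u_1,\dots,u_{n-1}$, have independent differentials on $E$. The form
$$\Omega=\frac{dg_0}{g_0}\wedge du_1\wedge\dots\wedge du_{n-1}$$
then has a pole of order exactly one along $E$.

Expand each of the $n$ factors in terms of the $f^*dz_i$. Since $\partial g_k/\partial z_i\in\mathfrak a'$, and
$$d(g_k/g_0)=dg_k/g_0-(g_k/g_0)\,dg_0/g_0,$$
all coefficients have order at least $-e$ along $E$. Hence $-1=\operatorname{ord}_E\Omega\ge-ne+\operatorname{ord}_EK_{X'/X}$. ∎

*Proof of Proposition 4.1.* Take $H$ from Lemma 4.2 and fix a rational number $\tau>0$. By (V2), there is a positive pair $(mB,\mathfrak a_0)$ whose approximation $R_0$ has $R_0^n$ within $\tau^2$ of $\operatorname{vol}(B)$, and $f_*(R_0^{n-1})$ within $\tau^2$ of $\langle B^{n-1}\rangle$ in a fixed norm. Replacing $m$ by a multiple and $\mathfrak a_0$ by the corresponding power, we may assume that $l=\tau m$ is an integer.

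Iterating Lemma 4.2 gives ideals $\mathfrak a_0\subset\dots\subset\mathfrak a_l$ such that each $(mB+jH,\mathfrak a_j)$ is positive. Take one modification $f:X'\to X$ with $\mathfrak a_j\mathcal O_{X'}=\mathcal O(-Z_j)$ for all $j$. The classes
$$R_j=f^*\Big(B+\frac jmH\Big)-\frac1mZ_j\qquad(0\le j\le l)$$
are nef, and each difference $R_{j+1}-R_j$ is pseudo-effective. Also, $R_j+(\tau-j/m)f^*H$ is an approximation of $B+\tau H$.

A pseudo-effective class has non-negative intersection with any product of $n-1$ nef classes. With (V2), this gives, for every Kähler class $H'$,
$$R_0^n\le R_j^n\le\operatorname{vol}(B+\tau H),\qquad f^*H'\cdot R_0^{n-1}\le f^*H'\cdot R_j^{n-1}\le H'\cdot\langle(B+\tau H)^{n-1}\rangle.\tag{9}$$
For the same reason, and by Lemma 4.3,
$$\begin{aligned}m(R_{j+1}^n-R_j^n)&=(f^*H+Z_j-Z_{j+1})\cdot\sum_{a+b=n-1}R_{j+1}^aR_j^b\\&\ge n\,f^*H\cdot R_0^{n-1}+\frac1nK_{X'/X}\cdot R_j^{n-1}.\end{aligned}$$
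Average over $0\le j<l$. For some $j$ we obtain
$$0\le\frac1nK_{X'/X}\cdot R_j^{n-1}\le\frac{\operatorname{vol}(B+\tau H)-\operatorname{vol}(B)}{\tau}-nH\cdot\langle B^{n-1}\rangle+O(\tau).$$
By (V3), the right side tends to zero with $\tau$.

Take $\tau=1/k$, and let $P_k$ be the chosen $R_j$. Kähler classes span $H^{1,1}(X,\mathbb R)$. So (9) and continuity give $P_k^n\to\operatorname{vol}(B)$ and $(f_k)_*(P_k^{n-1})\to\langle B^{n-1}\rangle$. Finally, $B\cdot\langle B^{n-1}\rangle=\operatorname{vol}(B)$ by (V3). ∎

## 5. Proof of Theorem A

The pseudo-effective cone is closed and the volume is continuous. By adding a small Kähler class to $M$, we may therefore assume that $K$ is big. Put $B_t=tK-L$.

Let $f_1:X_1\to X$ be a modification and $P$ a nef class on $X_1$. We claim that, for $t\ge\lambda_1$,
$$\big(f_1^*B_t+2tK_{X_1/X}\big)\cdot P^{n-1}\ \ge\ a_t\operatorname{vol}(K)^{1/n}(P^n)^{(n-1)/n}.\tag{10}$$

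Let $A$ be an approximation of $K$. Take a log resolution $f:X'\to X$ of $(X,\Delta)$ that dominates both $X_1$ and the model carrying $A$. Pull back $A$ and $P$ to $X'$. In the notation of Lemma 2.1,
$$K_{X'}+\Delta'+f^*M=f^*K+F=A+(\text{an effective divisor}).$$
Proposition 3.1 on $(X',\Delta')$ gives
$$(f^*B_t+tF)\cdot P^{n-1}\ge a_t(A^n)^{1/n}(P^n)^{(n-1)/n}.$$
By Lemma 2.1 and the projection formula,
$$F\cdot P^{n-1}\le2K_{X'/X}\cdot P^{n-1}=2K_{X_1/X}\cdot P^{n-1}.$$
Letting $A^n\to\operatorname{vol}(K)$ proves (10).

Suppose now that $t\ge\lambda_1$ and $B_t$ is big. Apply (10) to the classes $P_k$ given by Proposition 4.1 for $B_t$. In the limit,
$$\operatorname{vol}(B_t)\ge a_t\operatorname{vol}(K)^{1/n}\operatorname{vol}(B_t)^{(n-1)/n}.$$
Since $\operatorname{vol}(B_t)>0$, this says
$$\operatorname{vol}(B_t)\ge\prod_i(t-\lambda_i)\operatorname{vol}(K).\tag{11}$$

Let $t_*=\inf\{t\ge\lambda_1: B_t\text{ is big}\}$. Since $K$ is big, $t_*$ is finite and $B_t$ is big for all $t>t_*$. By continuity, (11) holds at $t_*$.

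If $t_*>\lambda_1$, then (11) shows that $B_{t_*}$ is big. As the big cone is open, this contradicts the definition of $t_*$. So $t_*=\lambda_1$, and the theorem follows. ∎

**Remark 5.1.** Theorem A also holds for $L=\bar c_1(\mathcal L)$, where $\mathcal L\to S_\lambda\mathcal E$ is a nonzero map on an adapted cover of degree $d$. By Lemma 2.2, it suffices to apply the theorem to $\operatorname{Nm}\mathcal L$, $d\lambda$ and $dt$, and divide by $d^n$.

## 6. Quotients and slopes

*Proof of Theorem B.* Let $\mathcal S$ be the kernel of $\mathcal E^{\otimes m}\to\mathcal Q$. It has rank $p=n^m-q$. With $t_0=mn^{m-1}$, we have $\bar c_1(\mathcal S)=t_0K-N$.

For $V=\mathbb C^n$ there is an equivariant isomorphism
$$\textstyle\bigwedge^p(V^{\otimes m})\cong\big(\bigwedge^q(V^{\otimes m})\big)^*\otimes(\det V)^{t_0}.$$
So every irreducible summand $S_\lambda V$ of the left side has $\lambda_i=t_0-\rho_{n+1-i}$, where $S_\rho V$ is a summand of $\bigwedge^q(V^{\otimes m})$.

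A weight of $\bigwedge^q(V^{\otimes m})$ with only $k$ nonzero entries already occurs in $\bigwedge^q((\mathbb C^k)^{\otimes m})$, which forces $q\le k^m$. Thus $\rho_1,\dots,\rho_r\ge1$.

The map $\det\mathcal S\to\bigwedge^p(\mathcal E^{\otimes m})$ has a nonzero component in one of these summands $S_\lambda\mathcal E$. Fix a Kähler class $H$. Apply Remark 5.1 with $M=\varepsilon H$ and $t=t_0+s$, where $\varepsilon,s\ge0$. It shows that $N+sK+(t_0+s)\varepsilon H$ is pseudo-effective, and that
$$\operatorname{vol}\big(N+sK+(t_0+s)\varepsilon H\big)\ge\prod_i(\rho_i+s)\operatorname{vol}(K+\varepsilon H)\ge(1+s)^rs^{n-r}\operatorname{vol}(K+\varepsilon H).$$
Taking $\varepsilon=0$ gives the first two assertions.

For the third, take $s=\varepsilon=1/j$ and multiply by $j^n$. Choose $C\ge1$ such that $CH-K-(t_0+1)H$ is Kähler. Since $N$ is pseudo-effective, we get
$$C^n\operatorname{vol}(jN+H)\ge\operatorname{vol}(jN+CH)\ge j^{-(n-r)}\operatorname{vol}(jK+H)\qquad(j\ge1).$$
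Hence $\nu(N)\ge\nu(K)-(n-r)$. ∎

The statement about distributions in the introduction follows by taking $\mathcal Q$ to be the image of $\Omega_X^1\to\mathcal F^*$.

*Proof of Theorem C.* Write the filtration as $0=\mathcal E_0\subset\dots\subset\mathcal E_k=\mathcal E$, with $p_j=\operatorname{rk}\mathcal E_j$. Take integers $0\le w_1\le\dots\le w_n$ that are constant on each block $p_{j-1}<i\le p_j$. Put $t=w_n$ and $\lambda_i=t-w_i$.

The Cartan product of powers of the maps $\det\mathcal E_j\to\bigwedge^{p_j}\mathcal E$ is a nonzero map
$$\mathcal L=\bigotimes_{j=1}^{k-1}(\det\mathcal E_j)^{\lambda_{p_j}-\lambda_{p_j+1}}\longrightarrow S_\lambda\mathcal E .$$
We have $\bar c_1(\mathcal L)\cdot\alpha=\sum\lambda_i\mu_i$ and $K\cdot\alpha=\sum\mu_i$. So $B=tK-\bar c_1(\mathcal L)$ satisfies $B\cdot\alpha=\sum w_i\mu_i$.

By Remark 5.1, $B$ is pseudo-effective and $\operatorname{vol}(B)\ge w_1\cdots w_n\operatorname{vol}(K)$. Taking $w$ to be the indicator function of the last block gives $\mu_n\ge0$. In general, the definition of $v(\alpha)$ gives
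$$\Big(\sum_iw_i\mu_i\Big)^n\ge w_1\cdots w_n\operatorname{vol}(K)\,v(\alpha).$$

By homogeneity and continuity, this also holds for real $w$ satisfying the same conditions. Take $w_i=1/(\mu_i+\varepsilon)$. Then $n^n\prod(\mu_i+\varepsilon)\ge\operatorname{vol}(K)\,v(\alpha)$. Let $\varepsilon\to0$. ∎

*Proof of Corollary D.* Here, as in [CP15], $\mathcal E$ is the reflexive extension from the log smooth locus, and $\bar c_1$ is a $\mathbb Q$-Weil divisor class.

Take a log resolution $f:X'\to X$. Let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Since $(X,\Delta)$ is log canonical, $K_{X'}+\Delta'-f^*K$ is effective and exceptional. So $K_{X'}+\Delta'$ is pseudo-effective and has volume $\operatorname{vol}(K)$.

The normalization of $X'$ in the function field of $Y$ is an adapted cover of $(X',\Delta')$. Its cotangent sheaf $\mathcal E'$ agrees with $\mathcal E$ over the complement of a subset of codimension at least two in $X$. The given filtration extends to a saturated filtration of $\mathcal E'$.

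By the projection formula, the slopes of this filtration for $\alpha=f^*H_1\cdots f^*H_{n-1}$ are the same numbers $\mu_i$. Apply Theorem C and (1). ∎

Theorem A also sharpens the general type criterion of [CP15, Theorem 4.1].

**Corollary 6.1.** *Let $(X,\Delta)$ be a smooth pair with an adapted cover. Suppose that $\pi^*L$ injects into $\mathcal E^{\otimes m}$, where $L$ is a big line bundle and $m\geq 1$. Then $K=K_X+\Delta$ is big, and*
$$\operatorname{vol}(tK-L)\ge t^{n-1}(t-m)\operatorname{vol}(K)\qquad(t\ge m).$$
*In particular, $\nu(mK-L)\ge n-1$.*

*Proof.* There is a nonzero map $\pi^*L\to S_\lambda\mathcal E$ with $|\lambda|=m$. Fix a Kähler class $H$, and let $\tau\ge0$ be minimal such that $K+\tau H$ is pseudo-effective. By Remark 5.1, $m(K+\tau H)-L$ is pseudo-effective. So $K+\tau H$ is big, which forces $\tau=0$.

The volume bound follows from Remark 5.1 and $\prod(1-\lambda_i/t)\ge1-m/t$. For the last assertion, take $t=m+1/j$ and multiply by $j^n$. ∎

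## 7. Sharpness

Let $X=C_1\times\dots\times C_n$ be a product of curves of genera $g_i\ge1$, with $\Delta=0$. Then $\Omega^1_X=\bigoplus K_i$, where $K_i$ is the pull-back of $K_{C_i}$. If $F_i$ is a fibre of the $i$-th projection, then $\operatorname{vol}(\sum x_iF_i)=n!\prod x_i$ for $x_i\ge0$.

* **Theorem A.** The line bundle $L=\sum\lambda_iK_i$ is a summand of $S_\lambda\Omega_X^1$. It gives equality for every $\lambda$ and every $t\geq\lambda_1$.
* **Theorem B, volume.** The quotient $K_1\oplus\dots\oplus K_r$ of $\Omega^1_X$ gives equality for every $s$.
* **Theorem B, numerical dimension.** Suppose that $C_1,\dots,C_e$ are elliptic, with $e\le r$, and that the other curves have genus at least two. Let $\mathcal Q$ be a sum of $q$ of the line bundle summands of $(K_1\oplus\dots\oplus K_r)^{\otimes m}$, where $(r-1)^m<q\le r^m$. Then $\nu(K)=n-e$ and $\nu(\det\mathcal Q)=r-e$.
* **Theorem C.** For $H=\sum x_iF_i$ with $x_i>0$, the slopes for $H^{n-1}$ are $(2g_i-2)(n-1)!\prod_{j\ne i}x_j$. Thus $n^n\prod\mu_i=(K^n)(H^n)^{n-1}$.

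The numerical dimension in Theorem B cannot be replaced by the Iitaka dimension. The tautological foliations on a compact irreducible quotient of the bidisc have $\nu(K_{\mathcal F})=1$ and $\kappa(K_{\mathcal F})=-\infty$ [McQ].

## 8. Comparison with Nakayama's numerical dimension

Let $D$ be a pseudo-effective $\mathbb Q$-divisor on a projective manifold. By definition, $\kappa_\sigma(D)$ is the largest integer $k$ such that $\limsup_j j^{-k}h^0(\lfloor jD\rfloor+A)>0$ for some ample divisor $A$. The comparison between definitions by sections and by volumes is raised in [FLT, §1.5], so we include a proof.

**Proposition 8.1.** *For such $D$, we have $\kappa_\sigma(D)=\nu(D)$.*

*Proof.* Fix a very ample divisor $H$. We show that every integral divisor $B$ satisfies
$$h^0(B)\le\operatorname{vol}(B+H)+n,\qquad h^0\big(K_X+B+(n+1)H\big)\ge\frac{\operatorname{vol}(B)}{n!}.\tag{12}$$
These imply the proposition. Indeed, $jD-\lfloor jD\rfloor$ takes finitely many values, and $\operatorname{vol}(jD+CH)\le C^n\operatorname{vol}(jD+H)$ for $C\ge1$.

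For the first inequality, assume $h^0(B)>0$. Then $|B+H|$ is birational onto its image. The image is nondegenerate, so its degree is at least $h^0(B+H)-n$. Its degree is also at most $\operatorname{vol}(B+H)$.

For the second, we may assume $B$ is big. Take a flag $X\supset Y_1\supset\dots\supset Y_n$ of smooth irreducible subvarieties, where $Y_i$ is a component of a general member of $|H|_{Y_{i-1}}|$. On $Y_{i-1}$, both $Y_i$ and $H-Y_i$ are nef. Let $\mathbf v$ be the valuation defined by this flag.

*Claim.* Let $T$ be an integral divisor and $G$ an effective $\mathbb Q$-divisor such that $T-G-nH$ is ample. Then $\mathcal O(K_X+T)\otimes\mathcal J(G)$ has a section with valuation $\lfloor\mathbf v(G)\rfloor$.

We use induction on $n$, the case $n=0$ being trivial. Write $G=\beta Y_1+G_1$ with $Y_1\not\subset\operatorname{Supp}G_1$, and put $T'=T-\lfloor\beta\rfloor Y_1$. The class
$$T'-Y_1-G_1-(n-1)H=(T-G-nH)+(H-Y_1)+\{\beta\}Y_1$$
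is ample. By induction, there is a section of
$$\mathcal O\big(K_{Y_1}+(T'-Y_1)|_{Y_1}\big)\otimes\mathcal J(G_1|_{Y_1})$$
with valuation $\lfloor\mathbf v(G_1|_{Y_1})\rfloor$.

The adjoint ideal [La, Theorem 9.5.1 and its proof] fits into an exact sequence
$$0\to\mathcal J(G_1)(-Y_1)\to\operatorname{Adj}\to\mathcal J(G_1|_{Y_1})\to0,$$
and satisfies $\operatorname{Adj}\subset\mathcal J(G_1+\{\beta\}Y_1)$. By Nadel vanishing, the section lifts to $\mathcal O(K_X+T')\otimes\operatorname{Adj}$. Multiplying the lift by the $\lfloor\beta\rfloor$-th power of the equation of $Y_1$ proves the claim.

Apply the claim to $T=B+(n+1)H$ and all effective $G\sim_{\mathbb Q}B$. Sections with distinct valuations are linearly independent. So the vectors $\mathbf v(G)$ lie in a union of at most $h^0(K_X+T)$ closed unit cubes. The closure of the set of these vectors is the Okounkov body of $B$, which has volume $\operatorname{vol}(B)/n!$ [LM, Theorem A]. This proves (12). ∎

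## References

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).

[BFJ] S. Boucksom, C. Favre, M. Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009).

[Bo] S. Boucksom, On the volume of a line bundle, Internat. J. Math. 13 (2002).

[CaP] J. Cao, M. Păun, Remarks on relative canonical bundles and algebraicity criteria for foliations in Kähler context, arXiv:2502.02183.

[CP15] F. Campana, M. Păun, Orbifold generic semi-positivity: an application to families of canonically polarized manifolds, Ann. Inst. Fourier 65 (2015).

[CP19] F. Campana, M. Păun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IHÉS 129 (2019).

[CZ] S. Casalaina-Martin, S. Zhjeqi, Foliations, slope stability, and positivity of log canonical bundles on Deligne–Mumford stacks, arXiv:2605.26443.

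[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*.

[De92] J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992).

[ELSV] L. Ein, R. Lazarsfeld, K. Smith, D. Varolin, Jumping coefficients of multiplier ideals, Duke Math. J. 123 (2004).

[En] I. Enoki, Stability and negativity for tangent sheaves of minimal Kähler spaces, Lecture Notes in Math. 1339 (1988).

[FLT] S. Filip, J. Lesieutre, V. Tosatti, The volume of a divisor and cusp excursions of geodesics in hyperbolic manifolds, arXiv:2312.01012.

[GP] H. Guenancia, M. Păun, Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors, J. Differential Geom. 103 (2016).

[GT] H. Guenancia, B. Taji, Orbifold stability and Miyaoka–Yau inequality for minimal pairs, Geom. Topol. 26 (2022).

[Gu] H. Guenancia, Semistability of the tangent sheaf of singular varieties, Algebr. Geom. 3 (2016).

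[IJZ] M. Iwai, S. Jinnouchi, S. Zhang, Semipositivity of the orbifold second Chern class in Fujiki's class, arXiv:2607.18699.

[Ko] S. Kołodziej, The complex Monge–Ampère equation, Acta Math. 180 (1998).

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[LM] R. Lazarsfeld, M. Mustață, Convex bodies associated to linear series, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[McQ] M. McQuillan, Canonical models of foliations, Pure Appl. Math. Q. 4 (2008).

[Ou] W. Ou, A characterization of uniruled compact Kähler manifolds, arXiv:2501.18088.

[To] V. Tosatti, Transcendental Morse inequality on Kähler manifolds, arXiv:2608.30153.

[Tr1] A. Trusiani, A solution to the Yau–Tian–Donaldson conjecture through special Fujita approximations, arXiv:2605.30063.

[Tr2] A. Trusiani, On the transcendental Yau–Tian–Donaldson conjecture, arXiv:2609.31089.

[WN] D. Witt Nyström, Duality between the pseudoeffective and the movable cone on a projective manifold, with an appendix by S. Boucksom, J. Amer. Math. Soc. 32 (2019).

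[Xi] J. Xiao, Characterizing volume via cone duality, Math. Ann. 369 (2017).

[Y] S.-T. Yau, On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation I, Comm. Pure Appl. Math. 31 (1978).
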